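# Minimax optimal shrinkage of the eigenvalues of M-estimators of scatter

Claude

*Autonomous unpublished manuscript*

**Abstract**—Shrinking the eigenvalues of an M-estimator of scatter toward their mean requires a tuning parameter. Ollila, Palomar and Pascal found the value that minimizes the mean squared error (MSE) of a one-step proxy of the estimator. We treat the M-estimator itself. We give its exact oracle parameter and prove that a closed-form, data-driven parameter comes within $C(1/n_e+p^2/n_e^2)$ of the oracle MSE for the shape matrix, where $n_e$ is an effective sample size. The bound holds for every $n>p$, every scatter matrix and every elliptical distribution, without moment assumptions. It covers Maronna's class of weights, the Gaussian weight and, when $n/p$ is bounded, every weight function. For Tyler's estimator, $n_e$ is of order $n$ for all $n>p$. A matching lower bound holds for Maronna's class once $n/p$ exceeds a constant. We also give a guarantee for the scatter matrix, and show that the proxy parameter can lose an arbitrarily large factor in MSE.

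**Index Terms**—M-estimators, shrinkage, oracle inequality, minimax regret, elliptically symmetric distributions.

## I. Introduction

Let $x_1,\dots,x_n\in\mathbb R^p$ be a sample from a centered elliptical distribution, with $n>p\ge2$. An M-estimator of scatter [2]–[4] with weight function $u\ge 0$ solves

$$\hat\Sigma=\frac1n\sum_{i=1}^n w_ix_ix_i^\top,\qquad w_i=u(x_i^\top\hat\Sigma^{-1}x_i).\tag{1}$$

Its eigenvalues are too dispersed unless $n\gg p$. Ollila, Palomar and Pascal [1] therefore proposed

$$\hat\Sigma_\beta=\beta\hat\Sigma+(1-\beta)\hat\eta I,\qquad \hat\eta=\operatorname{tr}(\hat\Sigma)/p,$$

and asked for the $\beta$ that minimizes $\mathbb E\|\hat\Sigma_\beta-\Sigma_0\|_F^2$, where $\Sigma_0$ is the population solution of (1). Since (1) is implicit, they replaced $\hat\Sigma$ by a proxy whose weights are evaluated at $\Sigma_0$. Their main result [1, Thm. 2] is the minimizer for the proxy,

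$$\beta_o^{\rm app}=\frac{n(\gamma-1)}{(n-1)(\gamma-1)+\psi_1(1-1/p)(2\gamma+p)}.\tag{2}$$

Here $\gamma=p\operatorname{tr}(\Sigma_0^2)/\operatorname{tr}(\Sigma_0)^2$, $\psi(t)=tu(t)$ and $\psi_1=\mathbb E[\psi(x^\top\Sigma_0^{-1}x)^2]/\{p(p+2)\}$. That result does not bound the MSE of the actual estimator, nor the cost of estimating $\gamma$ and $\psi_1$.

We address both points with the parameter

$$\hat\beta=\left[1-\frac{\sum_{i=1}^n w_i^2\|x_i\|^4}{n^2\|\hat\Sigma-\hat\eta I\|_F^2}\right]_+,\tag{3}$$

set to zero if the denominator vanishes. We prove that its excess MSE over the true oracle is of minimax optimal order. When $n$ is proportional to $p$ and $n_e$ to $n$, this excess is bounded, while the oracle MSE is typically of order $p$.

Formula (3) is essentially that of Ledoit and Wolf [5] applied to the vectors $\sqrt{w_i}\,x_i$, and is related to the Ell2 and winsorized-kurtosis estimates in [1]. Our contribution is its analysis, in which the difficulty is that these vectors are dependent.

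The proxy idea goes back to [6], and results for the sample covariance matrix are reviewed in [7]. The closest guarantees for actual M-estimators that we know are [8], [9]. They concern estimators regularized inside the estimating equation, and give asymptotic optimality without a rate, when $p/n$ and the population spectrum converge. The risk of the unshrunk Tyler's estimator in that regime is studied in [10]. Non-asymptotic concentration results for M-estimators appear in [11], [12].

Section II gives the exact oracle. Section III contains the oracle inequality, the lower bound and the extension to scatter. Section IV treats the usual weight functions and Section V concludes. The longer proofs are in the Appendix.

## II. Shrinkage M-estimators and their exact oracle

Write $x_i=r_i\Sigma^{1/2}v_i$, where $\Sigma\succ0$, the $v_i$ are i.i.d. uniform on the unit sphere, and the $r_i>0$ are i.i.d. and independent of the $v_i$. The law of $r_i$ is arbitrary.

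We assume that $\hat\Sigma$ is an a.s. positive definite, affine equivariant solution of (1). For Tyler's weight, equivariance is up to a scalar. Equivariance is automatic when the solution is unique. The usual weights are:

- Gaussian, $\psi(t)=t$;
- Huber's, $\psi(t)=\min(t,c_H^2)/b_H$;
- multivariate $t$, $\psi(t)=(p+\nu)t/(\nu+t)$;
- Tyler's, $\psi(t)=p$.

The shape matrix and its estimators are

$$V=p\Sigma/\operatorname{tr}\Sigma,\qquad \hat V=\hat\Sigma/\hat\eta,\qquad \hat V_\beta=\beta\hat V+(1-\beta)I .$$

When $\Sigma_0$ exists it equals $\eta_0V$ for some $\eta_0>0$. In all cases we put $\gamma=\operatorname{tr}(V^2)/p$. Let $A^\circ=A-(\operatorname{tr}A/p)I$ and define

$$a_i=\frac{w_ir_i^2}{\sum_jw_jr_j^2},\qquad W=\sum_ia_iv_iv_i^\top,\qquad \omega=\|W^\circ\|_F^2 .$$

Then $\hat\Sigma\propto\Sigma^{1/2}W\Sigma^{1/2}$. By equivariance, the vector $a$ does not depend on $\Sigma$ and is unchanged when all the $v_i$ undergo the same orthogonal transformation.

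**Theorem 1.** *Let $\hat\Sigma$ be affine equivariant, including its scale, and suppose that $m=\operatorname{tr}(\Sigma_0^{-1}\hat\Sigma)/p$ has a finite second moment. Unless it is constant in $\beta$, the MSE of $\hat\Sigma_\beta$ is minimized over $\mathbb R$ at*

$$\beta_o=\frac{(\gamma-1)\mathbb E[m]}{(\gamma-1)\mathbb E[m^2]+p\,\mathbb E[m^2\omega]\Big\{1+\frac{(p-4)(\gamma-1)}{(p-1)(p+2)}\Big\}} .$$

*Proof.* See Appendix B. ∎

This is a consequence of the classical covariance structure of equivariant statistics [13]. It also applies to the proxy, for which $\mathbb E m=1$, $\mathbb Em^2=1+\{\psi_1(p+2)/p-1\}/n$ and $\mathbb E[m^2\omega]=\psi_1(p+2)(p-1)/(np^2)$. These values give (2). For the actual estimator, the task is to recover the noise level $\omega$ from the data.

## III. Shrinkage parameter for elliptical samples

We assume one of the following conditions, with $K\ge1$.

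- **(A)** $n\le Kp$, and $u$ is arbitrary.
- **(B)** $u$ is non-increasing, $\psi$ is non-decreasing, and $\psi\le Kp$.
- **(C)** $u\equiv1$.

The letters $C,c,C_K$ denote positive constants that depend only on $K$, unless stated otherwise. Put

$$\tau=\sum_ia_i^2,\qquad \mu=\Big(\sum_ia_i^4\Big)^{1/3},\qquad n_e=(\mathbb E\mu^2)^{-1/2}.$$

Hölder's inequality gives $1/n\le\tau\le\mu\le1$. Thus the *effective sample size* $n_e$ lies in $[1,n]$, and equals $n$ when the $a_i$ are equal.

Let $\Gamma_{ij}=(v_i^\top v_j)^2-1/p$. This is the Gram matrix of the $(v_iv_i^\top)^\circ$, so $\omega=a^\top\Gamma a$. Define

$$\delta=|\sqrt\omega-\sqrt\tau|\le 1,\qquad \zeta^2=\sum_{i,j}a_i^2a_j^2(\Gamma_{ij}+\Gamma_{ij}^2)\le2\tau^2 .$$

The first lemma shows that the dependence of the weights on the directions has little effect on $\omega$.

**Lemma 1.** *Under (A), (B) or (C),*

$$(\mathbb E\delta^4)^{1/2}\le\frac C{n_e}\Big(\frac1{p^2}+\frac1n\Big),\qquad \mathbb E[\zeta\sqrt\tau]\le\frac C{n_e}\Big(\frac1{p^2}+\frac1{n_e}\Big).$$

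*Proof.* See Appendix C. ∎

Next, fix the radii and directions, and replace every $v_i$ by $Ov_i$, with $O$ Haar distributed on the orthogonal group. Write $\mathbb E_O$ for the expectation over $O$. Let $L(\beta)=p^{-2}\|\hat V_\beta-V\|_F^2$ and $\theta^2=(\gamma-1)/p$.

**Lemma 2.** *Let $\mathcal B=\delta^2+\tau/p^2+\tau^2+\zeta\sqrt\tau$. For every weight function, and with an absolute constant $C$,*

$$\mathbb E_OL(\hat\beta)-\min_{\beta\in\mathbb R}\mathbb E_OL(\beta)\le C\mathcal B,\qquad \mathbb E_O\big[L(\hat\beta)-\min_{\beta\in\mathbb R}L(\beta)\big]\le C(\mathcal B+\tau\theta^2).$$

*Proof.* See Appendix D. ∎

For a statistic $b$, define the regret

$$\operatorname{Reg}(b)=\mathbb E\|\hat V_b-V\|_F^2-\min_{\beta\in[0,1]}\mathbb E\|\hat V_\beta-V\|_F^2 .$$

The two lemmas give our main result.

**Theorem 2.** *Under (A), (B) or (C), for all $n>p\ge2$, all $\Sigma\succ0$ and all radial laws,*

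$$\boxed{\operatorname{Reg}(\hat\beta)\le C\Big(\frac1{n_e}+\frac{p^2}{n_e^2}\Big).}$$

*Against the best parameter for the realized sample,*

$$\mathbb E\Big[\|\hat V_{\hat\beta}-V\|_F^2-\min_{\beta\in\mathbb R}\|\hat V_\beta-V\|_F^2\Big]\le C\Big(\frac1{n_e}+\frac{p^2}{n_e^2}+\frac{p(\gamma-1)}{n_e}\Big).$$

*Proof.* The random rotation does not change the law of the sample, and $\min_\beta\mathbb EL\ge\mathbb E\min_\beta\mathbb E_OL$. Take expectations in Lemma 2, and apply Lemma 1 and $\mathbb E\tau^2\le n_e^{-2}$. ∎

### A. A matching lower bound

**Theorem 3.** *Under (B), for Gaussian samples and $n\ge C_Kp$, every statistic $b$ satisfies*

$$\sup_{\Sigma\succ0}\operatorname{Reg}(b)\ge c\Big(\frac1n+\frac{p^2}{n^2}\Big).$$

*Proof.* See Appendix E. ∎

In this range $n_e\ge cn$ by Corollary 1 below. Hence, for each weight satisfying (B), the minimax regret over all elliptical laws has exact order $1/n+p^2/n^2$, and (3) attains it.

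### B. Estimating the scatter matrix

For Tyler's weight, [1] takes $\hat\Sigma=\hat V$ and $\Sigma_0=V$, so Theorem 2 already concerns the problem posed there. For other weights, $\hat\eta$ may be biased for $\eta_0$. Given a positive estimate $\tilde\eta$ of $\eta_0$, put

$$\tilde\beta=\min(1,\hat\beta\tilde\eta/\hat\eta),\qquad e(\tilde\eta)=\|\tilde\eta/\eta_0-1\|_{L^4}.$$

To construct $\tilde\eta$, suppose that $\psi$ is non-decreasing and that $\sum_i\psi(t_i/\eta)=np$ has a unique root $\eta=\Phi(t)$ for all $t_i>0$. This holds for the Gaussian and $t$ weights, and for Huber's weight with $c_H^2/b_H>p$. If $V$ were known, one would use the univariate M-estimate $\eta_*=\Phi((x_i^\top V^{-1}x_i)_i)$. We imitate it as follows.

Let $k=\min\{p,\lceil n/(4\log n)\rceil\}$ and let $\underline x_i$ consist of the first $k$ coordinates of $x_i$. Split the sample into two halves. For $i$ in a half $J$, let $y_i=\underline x_i^\top T^{-1}\underline x_i$, where $T$ is Tyler's estimator from the $\underline x_j$ in the other half ($T=1$ if $k=1$). Set

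$$\rho_i=\min\Big\{\frac{y_i}{|J|}\sum_{j\in J}\frac{\|x_j\|^2}{y_j},\ n^6\|x_i\|^2\Big\},\qquad\tilde\eta=\Phi(\rho).\tag{4}$$

**Theorem 4.** *Under (A), (B) or (C), for any $\tilde\eta$,*

$$\mathbb E\Big[\|\hat\Sigma_{\tilde\beta}-\Sigma_0\|_F^2-\min_{\beta\in[0,1]}\|\hat\Sigma_\beta-\Sigma_0\|_F^2\Big]\le C\eta_0^2\Big[\frac1{n_e}+\Big(p(\gamma-1)+\frac{p^2}{n_e}\Big)\Big(\frac1{n_e}+e(\tilde\eta)^2\Big)\Big].$$

*The estimate (4) satisfies $e(\tilde\eta)\le e(\eta_*)+C\{1+e(\eta_*)\}(\log n)^{3/2}/\sqrt n$.*

*Proof.* See Appendix F. ∎

Suppose that $n_e\ge cn$ and $e(\eta_*)\le Cn^{-1/2}$. The excess is then negligible relative to the noise level $\eta_0^2p^2/n$ whenever $\gamma\log^3n=o(p)$.

## IV. Important special cases

The results of this section are proved in Appendix G.

### A. Huber's and multivariate $t$ weights

These satisfy (B), with $K=c_H^2/(b_Hp)$ and $K=1+\nu/p$ respectively.

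**Corollary 1.** *Under (B), if $n\ge(1+\epsilon)\sup\psi$, then $n_e\ge cn$ and $\operatorname{Reg}(\hat\beta)\le C(1/n+p^2/n^2)$. The constants depend only on $K$ and $\epsilon>0$.*

### B. Tyler's weight

Here no gap between $n$ and $p$ is needed.

**Corollary 2.** *For Tyler's weight and all $n>p\ge2$, we have $n_e\ge cn$ and $\operatorname{Reg}(\hat\beta)\le C(1/n+p^2/n^2)$, with absolute constants.*

### C. Comparison with the proxy parameter

The parameter (2) can fail at first order, even with $\gamma$ and $\psi_1$ known.

**Corollary 3.** *Let $\gamma=2$ and $p\to\infty$. In both of the following cases $\operatorname{Reg}(\hat\beta)$ is bounded.*

1. *For Tyler's weight and $n=p+1$, the oracle MSE is $(3/4+o(1))p$, while the MSE at $\beta_o^{\rm app}$ is $(1+o(1))p$.*
2. *Take Huber's weight with $c_H^2=3b_Hp$ and $n=2p$. Let $r$ have a fixed law on a compact subset of $(0,\infty)$, and put $\varkappa=\mathbb Er^4/(\mathbb Er^2)^2$. The MSE of $\hat V_{\beta_o^{\rm app}}$ is at least $2\varkappa/25-o(1)$ times the oracle MSE.*

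## V. Conclusions and perspectives

The shrinkage parameter of an M-estimator can be chosen from the data, in closed form, with a finite-sample guarantee of minimax order for the shape matrix. Some questions remain. Our constants are not explicit, and the lower bound requires $n\ge C_Kp$. For weights outside (B) and (C), the constant in Theorem 2 depends on $n/p$. We have no matching lower bound for Theorem 4. Complex-valued data and the case $p\ge n$ are not treated.

## Appendix

### A. Notation and tools

We write $\|\cdot\|$ for the Euclidean or spectral norm and $\langle A,B\rangle=\operatorname{tr}(AB)$. The notation $x\lesssim y$ means $x\le Cy$. For a random variable, $X=\mathcal O(x)$ means $\|X\|_{L^q}\le C(q,K)x$ for every finite $q$. Such bounds multiply, by Hölder's inequality. A bound "on $\Omega$" refers to $X1_\Omega$.

**(T1)** A polynomial $f$ of bounded degree in a Haar orthogonal matrix, or in independent uniform unit vectors, satisfies $f=\mathcal O(\|f\|_{L^2})$.

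Indeed, $SO(p)$ and its products satisfy a log-Sobolev inequality with constant $C/p$ ([14, Thm. 5.16]; for $p=2$ this is the circle). The Laplacian preserves polynomials of degree at most $k$ and has eigenvalues in $[-Ck^2p,0]$ on them. Gross's hypercontractivity theorem [15], at time $C\log(q)/p$, gives the claim. The two components of $O(p)$ are treated separately.

**(T2)** Let $A,B$ be symmetric, with $A$ or $B$ traceless. Then $\langle A,OBO^\top\rangle$ is centered, with variance $\|A^\circ\|_F^2\|B^\circ\|_F^2/d_p$, where $d_p=(p-1)(p+2)/2$. This holds because the traceless symmetric matrices form an irreducible representation. By (T1), $p\langle A,OBO^\top\rangle=\mathcal O(\|A\|_F\|B\|_F)$.

**(T3)** Let $H$ be $\Gamma$ with its diagonal set to zero. The kernel Gram matrix lemma of Bandeira, Maillard, Mendelson and Paquette [16, Sec. 2.2] gives, with probability at least $1-Cn^{-100}$,

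$$\|H\|\lesssim \sqrt n/p+n/p^2,\qquad\text{and hence}\qquad \|\Gamma\|\lesssim1+n/p^2 .$$

### B. Rotation estimates and proof of Theorem 1

Here only $O$ is random, and $W$ denotes the rotated matrix. Put

$$\Lambda=V/p,\quad\Theta=\Lambda^\circ,\quad N=p\Lambda^{1/2}W^\circ\Lambda^{1/2},\quad s=1+\operatorname{tr}N .$$

Then $\|\Theta\|_F=\theta\le1$ and $\hat V/p=(\Lambda+N)/s$.

*Proof of Theorem 1.* We have $\hat\Sigma=m\operatorname{tr}(\Sigma_0)(\Lambda+N)$, and $m$ is rotation invariant. The trace of $\hat\Sigma_\beta$ does not depend on $\beta$, so

$$\beta_o=\frac{\mathbb E\langle\hat\Sigma^\circ,\Sigma_0^\circ\rangle}{\mathbb E\|\hat\Sigma^\circ\|_F^2}=\frac{\theta^2\,\mathbb Em}{\mathbb E[m^2(\theta^2+\mathbb E_O\|N^\circ\|_F^2)]}.$$

Applying (T2) entrywise in an eigenbasis of $\Lambda$ gives

$$\mathbb E_O\|N\|_F^2=\frac{\omega}{2d_p}\{p^2+(p-2)\gamma\},\qquad\frac1p\mathbb E_O(\operatorname{tr}N)^2=\frac{\omega(\gamma-1)}{d_p}.$$

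Their difference is $\omega\{1+(p-4)(\gamma-1)/(2d_p)\}$, which proves the theorem. ∎

Now set $Y=(\hat V-I)/p$, $Z=Y-\Theta$ and $D=\|Y\|_F^2$, so that $L(\beta)=\|\beta Y-\Theta\|_F^2$. Let

$$\Delta=\theta^2+\omega,\qquad\xi=(\theta+1/p)\sqrt{\omega/\Delta},\qquad\tilde\tau=\sum_ia_i^2(p\,v_i^\top\Lambda v_i)^2 .$$

If $\Delta=0$ all losses vanish, so assume $\Delta>0$. With $g(x,y)=\min(1,x/y)$, definition (3) reads

$$1-\hat\beta=g(\tilde\tau,s^2D).$$

**Lemma 3.** *With respect to $O$:*

- *(a)* $\|Z\|_F^2-\omega=\mathcal O\big(\theta\|(W^\circ)^2\|_F+\theta\omega(\|\Lambda\|_F+\sqrt\omega)\big)=\mathcal O(\theta\omega)$.
- *(b)* $\langle Z,\Theta\rangle=\mathcal O(\theta\sqrt\omega(\theta+1/p))$ *and* $|\mathbb E_O\langle Z,\Theta\rangle|\lesssim\theta^2\omega$.
- *(c)* *Both $D$ and $s^2D$ equal* $\Delta+\mathcal O(\Delta\xi)$.
- *(d)* $\tilde\tau=\bar\tau+\mathcal O(\theta\zeta)$, *where* $\bar\tau=\mathbb E_O\tilde\tau$ *satisfies* $|\bar\tau-\tau|\le2\tau\theta^2$.

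*Proof.* (a) Expanding $\Lambda=I/p+\Theta$ gives

$$\|N\|_F^2=\omega+2p\langle\Theta,(W^\circ)^2\rangle+Q,\qquad Q=p^2\operatorname{tr}(\Theta W^\circ\Theta W^\circ).$$

The middle term is $\mathcal O(\theta\|(W^\circ)^2\|_F)$ by (T2).

Write $W^\circ=\sum_je_jz_jz_j^\top$, with $(z_j)$ a Haar basis. Then $Q=\sum_{j,k}e_je_kX_{jk}$, where $X_{jk}=p^2(z_j^\top\Theta z_k)^2=\mathcal O(\theta^2)$. The expectation of $X_{jk}X_{lm}$ depends only on the pattern of equalities among the four indices. Since $\sum e_j=0$, inclusion–exclusion shows that the sum of $e_je_ke_le_m$ over each pattern is a bounded combination of $(\sum e_j^2)^2$ and $\sum e_j^4$. Thus $\mathbb E_OQ^2\lesssim\theta^4\omega^2$, and $Q=\mathcal O(\theta^2\omega)$ by (T1).

Finally, $s-1=p\langle\Theta,W^\circ\rangle=\mathcal O(\theta\sqrt\omega)$ and

$$Z=N-(s-1)(\Lambda+Z).\tag{5}$$

As $\|\Lambda+Z\|_F\le1$, we first get $\|Z\|_F=\mathcal O(\sqrt\omega)$. Then (5) gives $\|Z-N\|_F=\mathcal O(\theta\sqrt\omega(\|\Lambda\|_F+\sqrt\omega))$. This proves (a).

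(b) By (5),

$$\langle Z,\Theta\rangle=p\langle\Lambda\Theta,W^\circ\rangle-(s-1)\theta^2+\mathcal O(\theta^2\omega).$$

The first two terms are centered. Apply (T2) and $\|\Lambda\|\le\theta+1/p$.

(c) This follows from (a), (b) and $s-1=\mathcal O(\xi)$.

(d) The function $f(v)=(1+p\,v^\top\Theta v)^2$ has mean $1+2p\theta^2/(p+2)$ and variance at most $C\theta^2$. Its centered part is a sum $f_2+f_4$ of spherical harmonics of degrees 2 and 4. The covariance of $f(Ov_i)$ and $f(Ov_j)$ is therefore $\|f_2\|_{L^2}^2P_2+\|f_4\|_{L^2}^2P_4$, where $P_2,P_4$ are the normalized Gegenbauer polynomials at $v_i^\top v_j$. In terms of $y=\Gamma_{ij}$,

$$P_2=\frac{py}{p-1},\qquad P_4=\frac{(p+2)(p+4)y^2-4(p+2)(1-2/p)y-2(p+4)(p-1)/p^2}{p^2-1}.$$

The last two coefficients of $P_4$ are nonpositive, and $\Gamma\succeq0$. Hence $\operatorname{Var}_O\tilde\tau\lesssim\theta^2\zeta^2$, and (T1) applies. ∎

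### C. Proof of Lemma 1

Condition on the radii. Since $\omega=(1-1/p)\tau+a^\top Ha$,

$$\delta\le\sqrt\tau/p+|a^\top Ha|/\sqrt\tau.\tag{6}$$

Schur's inequality $\|\Gamma\circ\Gamma\|\le\|\Gamma\|$ gives

$$\zeta\sqrt\tau\le(2\|\Gamma\|)^{1/2}\mu^2.\tag{7}$$

The $H_{ij}$, $i<j$, are centered and uncorrelated, with variance at most $2/p^2$. By (T1), every deterministic vector $y$ satisfies

$$y^\top Hy=\mathcal O(\|y\|^2/p),\qquad\|Hy\|=\mathcal O(\sqrt n\|y\|/p).\tag{8}$$

As $\delta,\zeta,\tau$ are bounded, events of probability $Cn^{-100}$ can be discarded.

**Case (A).** By (T3), $\|H\|\lesssim n^{-1/2}$. Then (6) and (7) give $\delta^2\lesssim\tau/n$ and $\zeta\sqrt\tau\lesssim\mu^2$, as required.

**Case (C).** Now $a$ is deterministic, so $\delta=\mathcal O(\sqrt\tau/p)$ by (8). Also $\mathbb E\zeta^2\le2\mu^3+2\tau^2/p^2$. Use $2\tau^{3/2}/p\le\tau^2+\tau/p^2$ and average over the radii.

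**Case (B).** In view of case (A), assume $n\ge C_Kp$ with $C_K$ large. Define

$$\ell_i=v_i^\top W^{-1}v_i,\qquad h_i=a_i\ell_i=\psi(x_i^\top\hat\Sigma^{-1}x_i)/n .$$

These leverages satisfy $h_i\le Kp/n$ and $\sum h_i=p$.

*Step 1: $W$ is well conditioned.* For Tyler's weight this is known [12]. The following argument uses only the bound on the leverages.

We have $\mathbb P\{p(z^\top v)^2\le\varepsilon^2\}\le\varepsilon$ for unit $z$. Fix a small $\varepsilon=\varepsilon(K)\le1/(16K)$. With probability at least $1-Ce^{-cn}$, the following hold:

- (E1) For every unit $z$, at most $2\varepsilon n$ indices have $p(z^\top v_i)^2\le\varepsilon^2$.
- (E2) $\frac pn\|\sum_iv_iv_i^\top\|\le2$, and $\frac pn\|\sum_{i\in S}v_iv_i^\top\|\le\frac1{2K}$ for all $S$ with $|S|\le4\varepsilon n$.

Here (E1) is the VC inequality for slabs, which have VC dimension at most $Cp$. For (E2), use the sub-Gaussian singular value bound [17, Thm. 4.6.1] and a union bound over $S$. These bound the second quantity by $C\{\varepsilon\log(1/\varepsilon)+p/n\}$.

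If $A\succeq0$ has eigenvectors $z_j$ and eigenvalues $\lambda_j\operatorname{tr}A$, Markov's inequality gives

$$1\{p\,v^\top Av\le\varepsilon^2\operatorname{tr}A/2\}\le2\sum_j\lambda_j1\{p(z_j^\top v)^2\le\varepsilon^2\}.\tag{9}$$

Let $\bar\ell=\operatorname{tr}(W^{-1})/p$. By (9) and (E1), the set $S=\{i:\ell_i\le\varepsilon^2\bar\ell/2\}$ has at most $4\varepsilon n$ elements. Split $W=\sum(h_i/\ell_i)v_iv_i^\top$ over $S$ and its complement. Using $1/\ell_i\le\|W\|$ on $S$, we get

$$\|W\|\le\frac{4K}{\varepsilon^2\bar\ell}+\frac{\|W\|}2 .$$

For the lower bound, at least $n/(2K)$ indices have $h_i\ge p/(2n)$. Since $\sum\ell_i\le2n\bar\ell$, at most $n/(8K)$ have $\ell_i>16K\bar\ell$. For a given unit $z$, remove also the indices in (E1). At least $n/(4K)$ remain, so $z^\top Wz\ge\varepsilon^2/(128K^2\bar\ell)$. As $\operatorname{tr}W=1$, we conclude that

$$cI/p\preceq W\preceq CI/p,\qquad c\,h_i/p\le a_i\le C\,h_i/p\le C/n.\tag{10}$$

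*Step 2: comparison with deterministic weights.* The two monotonicity assumptions make $\psi$ continuous and positive on $(0,\infty)$. For some $\sigma>0$ we have $x_i^\top\hat\Sigma^{-1}x_i=\sigma r_i^2\ell_i$ for all $i$. By the intermediate value theorem, there is $\ell_*\in[\min\ell_i,\max\ell_i]$ such that the numbers

$$\bar h_i=\psi(\sigma r_i^2\ell_*)/n$$

sum to $p$. By monotonicity, all roots of $\sum_i\psi(\lambda r_i^2)=np$ give the same summands. Hence $\bar h$ depends only on the radii. Put

$$\bar a=\bar h/p,\quad M=\sum_i\bar h_iv_iv_i^\top,\quad\ell_i^0=v_i^\top M^{-1}v_i,\quad\chi^2=\sum_i\bar a_i(\ell_i^0-1)^2 .$$

Note that $\bar a_i\le K/n$ and $\sum\bar a_i\ell_i^0=1$. Except with probability $Cn^{-100}$:

- (E3) $\|M-I\|\le0.1$.
- (E4) $\sum_i\bar h_i(v_i^\top Av_i)^2\le0.6\|A\|_F^2$ for all traceless symmetric $A$.

(E3) follows from Bernstein's inequality on a net. By (T3), the form in (E4) is at most $C(p/n+1/p)\|A\|_F^2$, which suffices for $p\ge p_0(K)$. For $p<p_0(K)$, apply Hoeffding's inequality to its finitely many coefficients; its mean is $2\|A\|_F^2/(p+2)\le\|A\|_F^2/2$.

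Let $\Omega$ be the rotation-invariant event on which (T3) and (E1)–(E4) hold. We claim that on $\Omega$

$$\|a-\bar a\|\lesssim\chi/\sqrt n.\tag{11}$$

Let $t_i=\log\{u(\sigma r_i^2\ell_i)/u(\sigma r_i^2\ell_*)\}$, so that $a_i\propto\bar h_ie^{t_i}$. By (B), $(h_i-\bar h_i)t_i\le0$ and $|t_i|\le|\log(\ell_i/\ell_*)|\le C$. Subtract a constant so that $\sum\bar h_it_i=0$. The $t_i$ remain bounded, and still

$$\sum_i(h_i-\bar h_i)t_i\le0.$$

We use the convexity of the log-determinant in the log-weights, a counterpart of the geodesic convexity in [18]. Let

$$\phi(y)=\log\det\sum_i\bar h_ie^{yt_i}v_iv_i^\top,\qquad0\le y\le1 .$$

Put $T=\operatorname{diag}(t)$, and let $P_y$ be the orthogonal projection onto the column space of the matrix with rows $(\bar h_ie^{yt_i})^{1/2}v_i^\top$. Then $\phi''(y)=\|(I-P_y)TP_y\|_F^2$. The identity

$$(I-P_0)TP_0=(I-P_0)e^{-yT/2}(I-P_y)TP_ye^{yT/2}P_0$$

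shows that $\phi''(y)\ge c\phi''(0)$.

The matrix $A=\sum\bar h_it_iv_iv_i^\top$ is traceless. By (E4) and Cauchy–Schwarz, $\|A\|_F^2\le0.6\sum\bar h_it_i^2$. Therefore

$$\phi''(0)=\sum_i\bar h_i\ell_i^0t_i^2-\|M^{-1/2}AM^{-1/2}\|_F^2\ge\Big(\frac1{1.1}-\frac{0.6}{0.81}\Big)\sum_i\bar h_it_i^2 .$$

It follows that

$$c\sum_i\bar h_it_i^2\le\phi'(1)-\phi'(0)=\sum_i(h_i-\bar h_i\ell_i^0)t_i\le\sum_i\bar h_i(1-\ell_i^0)t_i .$$

Thus $\sum\bar a_it_i^2\lesssim\chi^2$. Since $|a_i/\bar a_i-1|\lesssim|t_i|+(\sum_j\bar a_jt_j^2)^{1/2}$, this proves (11).

*Step 3: conclusion.* By (8), $\|M-I\|_F^2=p^2\bar a^\top\Gamma\bar a=\mathcal O(p^2/n)$. As $\chi^2$ is a weighted variance, on $\Omega$ we have $\chi\le1$ and

$$\chi^2\le\sum_i\bar a_i\{v_i^\top(M^{-1})^\circ v_i\}^2\lesssim\frac{\|\Gamma\|}n\|M-I\|_F^2=\mathcal O\Big(\frac{p^2}{n^2}+\frac1n\Big).$$

Expand $a^\top Ha$ around $\bar a$, and use (8), (11), (T3) and $\chi^2\le\chi$. On $\Omega$,

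$$|a^\top Ha|\le\mathcal O\Big(\frac1{np}\Big)+\frac\chi{\sqrt n}\,\mathcal O\Big(\frac1p\Big)+\frac{C\chi^2}{p^2}.\tag{12}$$

Together with (6), (7) and (10), this gives, on $\Omega$,

$$\delta=\mathcal O\Big(\frac1{p\sqrt n}+\frac1n\Big),\qquad\zeta\sqrt\tau\lesssim\frac{1+\sqrt n/p}{n^2}\lesssim\frac1{n^2}+\frac1{np^2}.\tag{13}$$

Since $n_e\le n$, the lemma follows. ∎

### D. Proof of Lemma 2

From $\omega\le2\tau+2\delta^2$ we get $\omega^2+\omega/p^2+\zeta\sqrt\omega\lesssim\mathcal B$. Since $0\le L\le2$ on $[0,1]$, we may assume that $\omega$ is below a small absolute constant.

Put $\alpha=\omega/\Delta$ and $\beta_0=1-\alpha$. For every $\beta$,

$$L(\beta)-L(\beta_0)=(\beta-\beta_0)^2D+2(\beta-\beta_0)R,\tag{14}$$

where

$$R=\beta_0(\|Z\|_F^2-\omega)+(2\beta_0-1)\langle Z,\Theta\rangle .$$

By Lemma 3, $R=\mathcal O(\Delta\xi)$ and $|\mathbb E_OR|\lesssim\theta\omega$. Also $|\mathbb E_OD-\Delta|\lesssim\theta\omega\le\sqrt\omega\Delta$, so $\mathbb E_OD\ge\Delta/2$. Hence

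$$\mathbb E_OL(\beta_0)-\min_\beta\mathbb E_OL(\beta)=(\mathbb E_OR)^2/\mathbb E_OD\lesssim\omega^2 .$$

It remains to compare $\hat\beta$ with $\beta_0$. We use the elementary bounds

$$\xi^2\lesssim\alpha,\qquad\theta\xi\lesssim\sqrt\omega,\qquad\Delta\alpha\xi^2=\omega\xi^2\lesssim\omega^2+\omega/p^2\lesssim\mathcal B.\tag{15}$$

Let $\beta_1=1-g(\bar\tau,\Delta)$ and $\epsilon_1=|\beta_1-\beta_0|$. We have $|g(\tau,\Delta)-g(\omega,\Delta)|\le2\delta/\sqrt\Delta$. With Lemma 3(d), this gives $\Delta\epsilon_1^2\lesssim\delta^2+\tau^2$.

Considering separately $y\ge\Delta/2$ and $y<\Delta/2$, we find

$$|g(\tilde\tau,y)-g(\bar\tau,\Delta)|\le\frac{2|\tilde\tau-\bar\tau|}\Delta+2g(\bar\tau,\Delta)\frac{|y-\Delta|}\Delta+\Big(\frac{2|y-\Delta|}\Delta\Big)^3 .$$

Take $y=s^2D$. Lemma 3 and $\xi^3\lesssim\alpha\xi$ yield

$$\hat\beta-\beta_1=\mathcal O(\epsilon_2),\qquad\epsilon_2=(\alpha+\epsilon_1)\xi+\theta\zeta/\Delta .$$

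Since $\beta_1$ does not depend on $O$, (14) gives

$$\mathbb E_O[L(\hat\beta)-L(\beta_0)]\lesssim\Delta\epsilon_1^2+\Delta\epsilon_2^2+\epsilon_1\theta\omega+\epsilon_2\Delta\xi .$$

Each term is at most $C\mathcal B$, because by (15)

$$\Delta\epsilon_2^2\lesssim\omega\xi^2+\Delta\epsilon_1^2+\zeta^2,\qquad\epsilon_1\theta\omega\le\Delta\epsilon_1^2+\omega^2,\qquad\epsilon_2\Delta\xi\lesssim\omega\xi^2+\Delta\epsilon_1^2+\zeta\sqrt\omega .$$

This proves the first inequality. For the second, note that

$$L(\beta_0)-\min_\beta L(\beta)\le2R^2/\Delta+L(\beta_0)1\{D<\Delta/2\}.$$

Here $L(\beta_0)=\|\beta_0Z-\alpha\Theta\|_F^2=\mathcal O(\omega)$, and the indicator is $\mathcal O(\xi^2)$. The expectation is thus at most $C\Delta\xi^2=C\omega(\theta+1/p)^2\lesssim\mathcal B+\tau\theta^2$. ∎

### E. Proof of Theorem 3

Let $\varrho=p^{-2}\sup_\Sigma\operatorname{Reg}(b)$. By (10) and (13), $\omega=\mathcal O(1/n)$ on $\Omega$.

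*Part 1: $\varrho\ge c/(np^2)$.* We use a standard mixture construction from covariance testing; see, e.g., [19]. Let $\mathbb P_0$ correspond to $\Sigma=I$. Let $\mathbb P_1$ be the mixture over $\Sigma=I+\lambda zz^\top$, with $z$ uniform on the sphere and $\lambda^2=p/(4n)$. For independent $z,z'$,

$$\mathbb E_0(d\mathbb P_1/d\mathbb P_0)^2=\mathbb E\{1-\lambda^2(z^\top z')^2\}^{-n/2}\le\mathbb Ee^{p(z^\top z')^2/4}\le\sqrt2.\tag{16}$$

Under each alternative, $\theta^2\asymp1/(np)$. Put $G=n\theta^4\asymp1/(np^2)$.

The gain of $b$ over the choice zero is $L(0)-L(b)=2b\langle Y,\Theta\rangle-b^2D$. Lemma 3 gives $\mathbb E\langle Y,\Theta\rangle\ge\theta^2/2$ and $\mathbb ED\lesssim1/n$. The constant parameter $\beta=cn\theta^2$ therefore has expected gain at least $c'G$.

Let $X=|\langle Y,\Theta\rangle|/\sqrt D\le\theta$, with $X=0$ if $D=0$. By (13), Lemma 3(c) and $\tau\ge1/n$,

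$$\mathbb P\{D<1/(8n)\}\le\mathbb P\{\delta>1/(2\sqrt n)\}+\mathbb P\{D<\Delta/2\}\lesssim p^{-2}.$$

Lemma 3(b) gives $\mathbb E\langle Y,\Theta\rangle^4\lesssim\theta^8$. Hence $\mathbb EX^4\lesssim n^2\theta^8+\theta^4/p^2\lesssim G^2$.

Suppose $\varrho\le\varepsilon^3G$. The oracle loss at $\Sigma=I$ is zero, so $\mathbb E_0[b^2D]\le\varepsilon^3G$. The event $\mathcal A=\{b^2D>\varepsilon G\}$ then has $\mathbb P_0(\mathcal A)\le\varepsilon^2$, and $\mathbb P_1(\mathcal A)\le2\varepsilon$ by (16).

The gain of $b$ is at most $2\sqrt{\varepsilon G}X$ off $\mathcal A$, and at most $X^2$ on $\mathcal A$. Its mean under the mixture is thus at most $C\sqrt\varepsilon G$. So $\varrho\ge(c'-C\sqrt\varepsilon)G$, which is a contradiction for small $\varepsilon$.

*Part 2.* If the theorem fails, there is a sequence of dimensions, weights and rules along which $\varrho=o(1/(np^2)+1/n^2)$. Part 1 forces $n/p^2\to0$, and hence $\varrho=o(n^{-2})$. We show that this is impossible.

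First we sharpen (12) for Gaussian radii. By (B),

$$|\bar h_i-\bar h_j|\le(Kp/n)|\log(r_i^2/r_j^2)|,$$

and $r_i^2\sim\chi^2_p$. Thus $\bar h_i=p/n+\mathcal O(\sqrt p/n)$.

Given the radii, $M_i=M-\bar h_iv_iv_i^\top$ is independent of $v_i$. On $\{M_i\succeq I/2\}\supset\Omega$, (T2) and $\|M_i-I\|_F=\mathcal O(p/\sqrt n)$ give

$$v_i^\top M_i^{-1}v_i=\operatorname{tr}(M_i^{-1})/p+\mathcal O(n^{-1/2})=\operatorname{tr}(M^{-1})/p+\mathcal O(n^{-1/2}).$$

Since $1/\ell_i^0=\bar h_i+1/(v_i^\top M_i^{-1}v_i)$, each $\ell_i^0$ is within $\mathcal O(n^{-1/2})$ of a common random value. Hence $\chi=\mathcal O(n^{-1/2})$ on $\Omega$.

Using (11), (12) and $\tau=1/n+\sum(a_i-1/n)^2$, we obtain $\omega=1/n+\mathcal O(1/(np))$ on $\Omega$.

Now take $\Sigma_j=I+\lambda_jzz^\top$, $j=0,1$, for a fixed unit $z$. Choose $\lambda_0$ so that $\theta_0^2=1/n$, and let $\lambda_1=\lambda_0(1+n^{-1/2})$. Put $\beta_j=\theta_j^2/(\theta_j^2+1/n)$. Then $\beta_0=1/2$ and $\beta_1-\beta_0\sim1/(2\sqrt n)$.

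The Kullback–Leibler divergence between the two samples is at most $1/4$. By Pinsker's inequality, for at least one $j$,

$$\mathbb P_{\Sigma_j}\{|b-\beta_j|\ge(\beta_1-\beta_0)/2\}\ge1/4 .$$

By (10), $\|(W^\circ)^2\|_F\lesssim\sqrt\omega/p$. Also $\|\Lambda\|_F\lesssim p^{-1/2}$. So Lemma 3 gives, on $\Omega$,

$$\|Z\|_F^2=\frac1n+\mathcal O\Big(\frac1{np}\Big),\qquad\langle Z,\Theta\rangle=\mathcal O(n^{-3/2}),\qquad D=\frac2n+\mathcal O(n^{-3/2}).$$

Identity (14) remains valid with $\beta_j$ and $1/n$ in place of $\beta_0$ and $\omega$. Since $|2\beta_j-1|\lesssim n^{-1/2}$, the corresponding $R$ is $\mathcal O(1/(np))$ on $\Omega$.

The event $\Omega\cap\{D\ge1/n\}$ has probability at least $1-Cn^{-4}$. On it,

$$L(b)-L(\beta_j)\ge\frac{(b-\beta_j)^2}{2n}-2nR^2,$$

and off it the left side is at least $-2$. Thus $\varrho\ge c/n^2-C/(np^2)-C/n^4$, which contradicts $\varrho=o(n^{-2})$. ∎

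### F. Proof of Theorem 4

We have

$$\|\hat\Sigma_\beta-\Sigma_0\|_F^2=\eta_0^2p^2L(\beta\hat\eta/\eta_0)+p(\hat\eta-\eta_0)^2 .$$

This is a convex quadratic in $\beta$. The excess of $\tilde\beta$ over the minimum on $[0,1]$ is therefore at most the excess of $\hat\beta\tilde\eta/\hat\eta$ over the minimum on $\mathbb R$. Moreover,

$$L(\hat\beta\tilde\eta/\eta_0)-\min L\le2\{L(\hat\beta)-\min L\}+2D(\tilde\eta/\eta_0-1)^2 .$$

Lemmas 1 and 3 give $\|D\|_{L^2}\lesssim\theta^2+1/n_e$. The first claim follows from Theorem 2 and Cauchy–Schwarz.

For the second claim, rescale the radii so that $\Sigma=V$. Since $\Phi$ is monotone and homogeneous,

$$|\tilde\eta/\eta_*-1|\le\Xi:=\max_i|\rho_i/r_i^2-1| .$$

The variable $\Xi$ depends only on the directions, so it is independent of $\eta_*$. It suffices to prove $\|\Xi\|_{L^4}\lesssim(\log n)^{3/2}/\sqrt n$. The cap in (4) gives $\Xi\le n^7$, so we may assume that $n$ is large.

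Fix a half $J$. The vectors $\underline x_j$ are elliptical in $\mathbb R^k$. Let $W_k$ be the matrix $W$ for Tyler's estimator in the other half. Up to a common factor, $y_i=r_i^2\,p\,v_i^\top Bv_i$ for $i\in J$. Here $B$ is independent of these $v_i$, and its nonzero eigenvalues are those of $W_k^{-1}/\operatorname{tr}W_k^{-1}$.

Since $n/k\to\infty$, (10) and (13) apply to $W_k$. On the corresponding event $\Omega$,

$$\|B^\circ\|_F^2\le C\|W_k^\circ\|_F^2+1/k-1/p=\mathcal O(\log n/n).$$

For traceless $A$, comparison with a Gaussian quadratic form gives $\|p\,v^\top Av\|_{L^q}\le Cq\|A\|_F$. Hence, on $\Omega$,

$$\epsilon:=\max_{i\in J}|p\,v_i^\top Bv_i-1|+\Big|\frac1{|J|}\sum_{j\in J}v_j^\top Vv_j-1\Big|=\mathcal O\big((\log n)^{3/2}/\sqrt n\big).$$

In particular, $\Omega\cap\{\epsilon\le1/4\}$ has probability at least $1-Cn^{-100}$. Its complement is negligible because $\Xi\le n^7$.

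On this event, the uncapped value of $\rho_i/r_i^2$ is within $C\epsilon$ of one and is at most 3. The cap is then active only if some $v_i^\top Vv_i<3n^{-6}$. By (9), this has probability at most $Cn^{-2}$, and so contributes at most $Cn^{-1/2}$ to $\|\Xi\|_{L^4}$. ∎

### G. Proofs of the corollaries

*Corollary 1.* For $n\ge C_Kp$, use (10). Otherwise $\|H\|\lesssim n^{-1/2}$ on the event (T3), and we may assume that $n$ is large. Since $\ell_i\ge1/(v_i^\top Wv_i)$,

$$a_i\le h_i\,v_i^\top Wv_i\le h_i\{a_i+1/p+(Ha)_i\}.$$

As $h_i\le1/(1+\epsilon)$, this gives $a_i\le\epsilon^{-1}\{1/p+(Ha)_i\}$. Taking Euclidean norms yields $\|a\|\lesssim n^{-1/2}$. Then $|(Ha)_i|\le\|H\|\|a\|\lesssim1/n$, so $\max a_i\lesssim1/n$. Hence $n_e\ge cn$, and Theorem 2 applies. ∎

*Corollary 2.* Put $k=n-p$, and let $C_1$ be the constant $C_K$ for $K=1$. If $k\ge n/C_1$, Corollary 1 applies. Otherwise we use the classical Gale duality.

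Write $v_i=g_i/\|g_i\|$, where the $g_i$ are the columns of a standard Gaussian $p\times n$ matrix $F$. Its kernel is uniformly distributed. We can therefore construct a standard Gaussian $k\times n$ matrix $F^*$, with columns $g_i^*$, whose row space is $\ker F$.

Let $A=\operatorname{diag}(a_i/\|g_i\|^2)$. The row spaces of $FA^{1/2}$ and $F^*A^{-1/2}$ are orthogonal complements. All leverages of the first equal $p/n$, so all leverages of the second equal $k/n$.

Step 1 of Appendix C, in dimension $k$, now shows that the numbers $\|g_i^*\|^2\|g_i\|^2/a_i$ are within a constant factor of one another, except with probability $Ce^{-cn}$. For $k=1$ they are exactly equal. Thus

$$a_i\lesssim \frac{y_i}{\sum_jy_j},\qquad y_i=\frac{\|g_i\|^2\|g_i^*\|^2}{pk}=\mathcal O(1).$$

Except with probability $Ce^{-cn}$, each of $\|g_i\|^2/p$ and $\|g_i^*\|^2/k$ exceeds a small constant for three quarters of the indices. Then $\sum y_j\ge cn$. Hence $\mathbb E\mu^2\lesssim n^{-2}$. ∎

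*Corollary 3.* In the first case $n_e\ge cn$ by Corollary 2. In the second, $\psi(x_i^\top\hat\Sigma^{-1}x_i)=nh_i\le2p<\sup\psi$, so all the $w_i$ are equal. Thus $a_i\propto r_i^2$, and again $n_e\ge cn$, with $c$ depending on the radial law. Theorem 2 bounds $\operatorname{Reg}(\hat\beta)$ in both cases.

Since $\theta^2=1/p$, Lemmas 1 and 3 give, uniformly in $\beta\in[0,1]$,

$$p^{-1}\mathbb E\|\hat V_\beta-V\|_F^2=\beta^2p\,\mathbb E\tau+(1-\beta)^2+o(1).$$

In the first case, the preceding proof gives $a_i\propto\|g_i\|^2(g_i^*)^2$. So $n\tau\to3$ in probability, and also in mean because $\mathbb E(n\tau)^2\le C$. Here $\psi_1=p/(p+2)$, so $\beta_o^{\rm app}\to1/2$. The function $3\beta^2+(1-\beta)^2$ equals $1$ there and has minimum $3/4$.

In the second case, $p\,\mathbb E\tau\to\varkappa/2$. Also $\psi_1\le3$, since $\psi\le3p$ and $\mathbb E\psi(x^\top\Sigma_0^{-1}x)=p$. Thus $\beta_o^{\rm app}\ge2/5-o(1)$, and the MSE there is at least $(2\varkappa/25-o(1))p$. The choice $\beta=0$ has MSE $p$. ∎

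## References

[1] E. Ollila, D. P. Palomar and F. Pascal, "Shrinking the eigenvalues of M-estimators of covariance matrix," *IEEE Trans. Signal Process.*, vol. 69, pp. 256–269, 2021.

[2] R. A. Maronna, "Robust M-estimators of multivariate location and scatter," *Ann. Statist.*, vol. 4, 1976.

[3] D. E. Tyler, "A distribution-free M-estimator of multivariate scatter," *Ann. Statist.*, vol. 15, 1987.

[4] J. T. Kent and D. E. Tyler, "Redescending M-estimates of multivariate location and scatter," *Ann. Statist.*, vol. 19, 1991.

[5] O. Ledoit and M. Wolf, "A well-conditioned estimator for large-dimensional covariance matrices," *J. Multivariate Anal.*, vol. 88, 2004.

[6] Y. Chen, A. Wiesel and A. O. Hero, "Robust shrinkage estimation of high-dimensional covariance matrices," *IEEE Trans. Signal Process.*, vol. 59, 2011.

[7] E. Ollila, "Linear shrinkage of sample covariance matrix or matrices under elliptical distributions: a review," arXiv:2308.04721.

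[8] R. Couillet and M. R. McKay, "Large dimensional analysis and optimization of robust shrinkage covariance matrix estimators," *J. Multivariate Anal.*, vol. 131, 2014.

[9] N. Auguin, D. Morales-Jimenez, M. R. McKay and R. Couillet, "Large-dimensional behavior of regularized Maronna's M-estimators of covariance matrices," arXiv:1804.09912.

[10] J. Elmerraji, J. C. Spall and M. Díaz, "High-dimensional regularization of the spatial sign covariance matrix for robust shape estimation," arXiv:2610.02633.

[11] E. Romanov, G. Kur and B. Nadler, "Tyler's and Maronna's M-estimators: non-asymptotic concentration results," *J. Multivariate Anal.*, vol. 196, 2023.

[12] L. C. Lau and A. Ramachandran, "Optimal bounds for Tyler's M-estimator for elliptical distributions," arXiv:2510.13751.

[13] D. E. Tyler, "Radial estimates and the test for sphericity," *Biometrika*, vol. 69, 1982.

[14] E. S. Meckes, *The Random Matrix Theory of the Classical Compact Groups*. Cambridge Univ. Press, 2019.

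[15] L. Gross, "Logarithmic Sobolev inequalities," *Amer. J. Math.*, vol. 97, 1975.

[16] A. S. Bandeira, A. Maillard, S. Mendelson and E. Paquette, "Fitting an ellipsoid to a quadratic number of random points," arXiv:2307.01181.

[17] R. Vershynin, *High-Dimensional Probability*. Cambridge Univ. Press, 2018.

[18] A. Wiesel, "Geodesic convexity and covariance estimation," *IEEE Trans. Signal Process.*, vol. 60, 2012.

[19] T. T. Cai and Z. Ma, "Optimal hypothesis testing for high dimensional covariance matrices," *Bernoulli*, vol. 19, 2013.
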